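\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newcommand{\DA}{\mathcal D(A)}
\newcommand{\Hb}{\mathbb H_1}
\newcommand{\Hc}{\mathbb H_2}
\newcommand{\Err}{\operatorname{Err}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{The exact rate of convergence in the vanishing relaxation time limit of the Jordan--Moore--Gibson--Thompson equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
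The Jordan--Moore--Gibson--Thompson (JMGT) equation is a model of nonlinear acoustics, of third order in time, which formally reduces to the Westervelt equation when the thermal relaxation time $\tau$ vanishes. Bongarti, Charoenphon and Lasiecka proved that small solutions converge in the phase space, with an error $O(\tau^{1/2})$ on bounded time intervals if the data have additional regularity. We determine the size of this error, \emph{from above and from below, for every nondegenerate datum of finite energy}: it is comparable to an explicit spectral quantity of the datum. No smallness is assumed, and the time horizon may be infinite whenever the Westervelt solution is global. We obtain necessary and sufficient conditions for each rate $\tau^\theta$, $0<\theta\le1$, and show that no nonzero solution converges faster than $\tau$. For smooth data the error is asymptotic to an explicit multiple of $\tau^{3/4}$, unless a compatibility condition holds on the boundary.
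\end{abstract}

\section{Introduction}

The pressure $u$ in a sound wave of high intensity, such as those of medical and industrial ultrasound, is commonly described by the Westervelt equation
\begin{equation}\label{W}
(1-2ku)u_{tt}-c^2\Delta u-\delta\Delta u_t=2ku_t^2 .
\end{equation}
Here $c>0$ is the speed of sound, $\delta>0$ its diffusivity, and $k>0$ measures the nonlinearity. If the heat flux responds to the temperature gradient with a relaxation time $\tau>0$, one obtains instead the JMGT equation \cite{Jordan}
\begin{equation}\label{J}
\tau u^\tau_{ttt}+(1-2ku^\tau)u^\tau_{tt}-c^2\Delta u^\tau-b\Delta u^\tau_t=2k(u^\tau_t)^2,\qquad b=\delta+\tau c^2 .
\end{equation}
In most media $\tau$ is very small, and one wants to know the error made by neglecting it. The limit is singular: \eqref{J} is hyperbolic and takes three initial conditions, while \eqref{W} is parabolic and takes two. This paper finds the order of the error for each individual solution.

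\subsection{The model and related literature}

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a bounded domain with boundary $\Gamma$ of class $C^2$. Both equations carry homogeneous Dirichlet conditions. We put $A=-\Delta$ on $\DA=H^2(\Omega)\cap H^1_0(\Omega)$, $V=H^1_0(\Omega)$, $V'=H^{-1}(\Omega)$, and
\[
\Hb=\DA\times V\times L^2(\Omega),\qquad \Hc=\DA\times\DA\times V .
\]
The initial datum of \eqref{J} is $U_0=(u_0,u_1,u_2)\in\Hb$, and that of \eqref{W} is $(u_0,u_1)$.

\medskip\noindent{\bf Notation:} $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2=L^2(\Omega)$, and $|f|_j=\|A^{j/2}f\|$. The spectral projection of $A$ on $[0,\lambda]$ is $\Pi_\lambda$, and $Q_\lambda=I-\Pi_\lambda$. We write $X\asymp Y$ when $X/Y$ lies between two positive constants independent of $\tau$. The following consequences of $n\le3$ are used without comment:
\[
\|fg\|\le C|f|_1|g|_1,\qquad \|f\|_{L^\infty}\le C\|Af\|,\qquad |fg|_j\le C\|Af\|\,|g|_j\quad(j=-1,0,1,2).
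\]

The linear part of \eqref{J} generates a $C_0$-group on $\Hb$ \cite{KLM,MMT}, and the nonlinearity is Lipschitz on bounded subsets of $\Hb$. Hence \eqref{J} has a unique mild solution, which continues as long as its $\Hb$ norm stays bounded.

\begin{definition}
The datum $U_0\in\Hb$ is \emph{nondegenerate} if $a_0:=1-2ku_0>0$ on $\overline\Omega$. In that case \eqref{W} has a unique maximal solution
\[
u\in H^1_{\rm loc}([0,T^*);\DA)\cap H^2_{\rm loc}([0,T^*);L^2)\quad\text{with}\quad a:=1-2ku>0\ \text{ on }[0,T^*)\times\overline\Omega
\]
(see Appendix \ref{app}). A time horizon $T$ is \emph{admissible} if $0<T<T^*$, or if $T=T^*=\infty$. With $x=u^\tau-u$, the error in the phase space is
\[
\Err_T(\tau)=\sup_{0\le t<T}\big(\|Ax(t)\|^2+|x_t(t)|_1^2\big)^{1/2}.
\]
\end{definition}

Our starting point is the theorem of Bongarti, Charoenphon and Lasiecka \cite[Theorem 1.7]{BCL}. For data that are small in $V\times V\times L^2$, it gives $\Err_T(\tau)=O(\tau^{1/2})$ when $U_0\in\Hc$ and $T<\infty$, and $\Err_\infty(\tau)\to0$ when $U_0\in\Hb$. The same authors treated the linear equation in \cite{BCLlin}. Weak limits, for several nonlinearities and boundary conditions, are due to Kaltenbacher and Nikoli\'c \cite{KN1,KN2,KN3}. Nikoli\'c obtained the rate $O(\tau)$ in a weaker norm \cite[Theorem 5.1]{Nik1}, and a semidiscrete counterpart in \cite{Nik2}. For the linear equation on $\mathbb R^n$, rates of convergence and the initial layer were studied by Fourier analysis in \cite{CG,CI,CT}. A recent survey is \cite{Ksurvey}. We know of no earlier two-sided estimate for the nonlinear problem.

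Several of our tools are classical. Initial layer correctors for $\tau y''+y'+Ay=0$ go back to Lions \cite{Lions}. For that abstract equation, optimal estimates were given by Chill and Haraux \cite{CH} and by Ghisi and Gobbino \cite{GG}; the latter also showed that the regularity required by their estimates is necessary. Time weights for rough data are standard in the numerical analysis of parabolic equations \cite{Thomee}. The description of a rate by a $K$-functional, with inverse and saturation theorems, follows the pattern of Butzer and Berens \cite{BB}.

\subsection{Main Results}

Throughout, $U_0\in\Hb$ is nondegenerate and $T$ is admissible. The first result shows that, away from $t=0$, finite energy already gives the rate $\tau$.

\begin{theorem}\label{thm1}
There are $\tau_0,C,\omega>0$ such that, for $0<\tau\le\tau_0$, the solution $u^\tau$ exists on $[0,T)$ and
\[
\|Ax(t)\|\le \frac{C\tau}{(\tau+t)^{1/2}}\,e^{-\omega t},\qquad |x_t(t)|_1\le\frac{C\tau}{\tau+t}\,e^{-\omega t},\qquad 0\le t<T .
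\]
\end{theorem}

The uniform error depends on the initial acceleration selected by the Westervelt equation,
\[
w_0=a_0^{-1}\big(2ku_1^2-c^2Au_0-\delta Au_1\big)\in V' .
\]
Write $\Pi=\Pi_{1/\tau}$, $Q=Q_{1/\tau}$ and $[f]=\sup_{\lambda>0}\lambda^{1/2}\|Q_\lambda f\|$, so that $[f]\le|f|_1$. For $(w,v)\in V'\times L^2$ define
\begin{equation}\label{defM}
\M_\tau[w,v]=|Qw|_{-1}+\sqrt\tau\,\|Qv\|+\tau\,[\Pi w]+\tau\,|\Pi(v-w)|_1,\qquad \mm(\tau)=\tau+\M_\tau[w_0,u_2].
\end{equation}

\begin{theorem}[\bf exact rate]\label{thm2}
If $U_0\ne0$, there are $C_1,C_2>0$ such that, for all sufficiently small $\tau$,
\[
C_1\,\mm(\tau)\le \Err_T(\tau)\le C_2\,\mm(\tau).
\]
\end{theorem}

Let $\mathcal B^\sigma$, $\sigma>-1$, be the Besov class of all $f\in V'$ with $\|(\Pi_{2\lambda}-\Pi_\lambda)f\|=O(\lambda^{-\sigma/2})$ as $\lambda\to\infty$.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[\rm a)] $\Err_T(\tau)\to0$ as $\tau\to0$.
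\item[\rm b)] If $u_1\in\DA$, in particular if $U_0\in\Hc$, then $\Err_T(\tau)=o(\tau^{1/2})$. For every positive function $\varepsilon(\tau)\to0$ there are arbitrarily small data in $\Hc$ for which $\Err_T(\tau)\ne O(\varepsilon(\tau)\tau^{1/2})$.
\item[\rm c)] For $0<\theta<1$, $\Err_T(\tau)=O(\tau^\theta)$ if and only if $w_0,u_2\in\mathcal B^{2\theta-1}$.
\item[\rm d)] $\Err_T(\tau)=O(\tau)$ if and only if $w_0\in\mathcal B^1$ and $u_2-w_0\in V$. If $\liminf_{\tau\to0}\Err_T(\tau)/\tau=0$, then $U_0=0$.
\end{enumerate}
\end{corollary}

For smooth data the leading term can be computed. Let $\Theta(\xi,\sigma)$ solve $\Theta_{\sigma\sigma}+\Theta_\sigma+\xi^2\Theta=0$ with $\Theta=1$ and $\Theta_\sigma=0$ at $\sigma=0$, and define the absolute constant
\[
C_*=\Big(\frac2\pi\,\sup_{\sigma>0}\int_0^\infty\frac{\big(\Theta(\xi,\sigma)-e^{-\xi^2\sigma}\big)^2}{\xi^4}\,d\xi\Big)^{1/2}.
\]

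\begin{theorem}[\bf smooth data]\label{thm3}
Let $U_0\in\Hc$. Suppose that $\Delta(c^2u_0+\delta u_1)\in H^1(\Omega)$, and let $\gamma$ be its trace on $\Gamma$. Then $0<C_*<\infty$ and
\[
\lim_{\tau\to0}\tau^{-3/4}\Err_T(\tau)=C_*\,\delta^{-1/4}\|\gamma\|_{L^2(\Gamma)} .
\]
If $\gamma=0$ and $U_0\neq0$, then $\Err_T(\tau)\asymp\tau$.
\end{theorem}

For example, on the unit ball with radial variable $r$, the polynomial datum $U_0=(0,1-r^2,0)$ has $\gamma=-2n\delta$, so its rate is exactly $\tau^{3/4}$.

\begin{rmk}\label{unif}
The small data of \cite{BCL} are nondegenerate and have $T^*=\infty$ \cite[Theorem 4.2]{BCL}, so all the results above apply to them with $T=\infty$. For finite $T$, the numbers $\tau_0$, $C$, $C_2$ depend only on $\Omega,c,\delta,k,T$, on a positive lower bound for $a$, and on upper bounds for $\|u_2\|$ and for the norm of $u$ in $H^1(0,T;\DA)\cap H^2(0,T;L^2)$. The constant and the threshold in the lower bound depend on the individual datum. Nondegeneracy is the condition that makes \eqref{W} uniformly parabolic. We make no claim for degenerate data, or at a finite time $T^*$.
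\end{rmk}

The proof of Theorem \ref{thm2} reduces the error to that of a linear initial layer problem with damping coefficient $a_0$. Since $a_0$ does not commute with $A$, this problem cannot be diagonalized. We bound its error from below by the Laplace transform at low frequencies and by equipartition of energy at high frequencies.

\section{Error bounds for finite energy data -- proof of Theorem \ref{thm1}}\label{sec2}

Except in Step 4 below, $T<T^*$ is finite and the constants have the dependence described in Remark \ref{unif}. We take $\tau\le1$ and fix $\alpha>0$ with $a\ge2\alpha$ on $[0,T]\times\overline\Omega$. Note that
\begin{equation}\label{holder}
\|A(u(t)-u_0)\|\le Ct^{1/2},\qquad |u_t(t)|_1\le C .
\end{equation}

We shall often meet the equation
\begin{equation}\label{lin}
\epsilon y_{tt}+my_t+\beta Ay=g\quad\text{on }(s,T),
\end{equation}
where $0\le\epsilon\le1$, $\delta\le\beta\le\delta+c^2$, $g\in L^2(L^2)$, and $m\ge\alpha$ is bounded with $m_t\in L^\infty(V)$. Solutions are taken in $C(V)\cap C^1(L^2)$ if $\epsilon>0$, and in $C(V)\cap H^1(L^2)$ if $\epsilon=0$. Put
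\[
E=E_y=\epsilon\|y_t\|^2+\beta|y|_1^2,\qquad H=(my,y)+2\epsilon(y_t,y).
\]
The usual energy identities hold in these classes \cite{LM}:
\begin{equation}\label{ids}
E'+2(my_t,y_t)=2(g,y_t),\qquad H'+2E=4\epsilon\|y_t\|^2+(m_ty,y)+2(g,y).
\end{equation}
In particular,
\begin{equation}\label{basic}
E(t)+\alpha\int_s^t\|y_t\|^2\le E(s)+\alpha^{-1}\int_s^t\|g\|^2 .
\end{equation}

\begin{lemma}\label{weights}
Let $\kappa=2+16/\alpha$ and $s\ge\kappa\epsilon$. Suppose that $\|m\|_{L^\infty}+|m_t|_1\le R$ and
\[
\|g-f\|\le R|y|_1+\ell\,\big(\|y\|+\epsilon\|y_t\|+\rho\big),
\]
where $\ell,\rho\ge0$ are functions of time and $\|\ell\|_{L^2(s,T)}\le R$. Put
\[
F=\|y\|^2+tE,\qquad D=|y|_1^2+t\|y_t\|^2,\qquad S=t\|f\|^2+|f|_{-1}^2+\ell^2\rho^2 .
\]
Then, with $C$ independent of $\epsilon$ and $s$,
\begin{align}
\sup_{[s,T]}F+\int_s^TD&\le C\Big(F(s)+\int_s^TS\Big),\label{w1}\\
\sup_{[s,T]}tF+\int_s^TtD&\le C\Big(sF(s)+\int_s^T\big(\|y\|^2+tS\big)\Big).\label{w2}
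\end{align}
\end{lemma}

\begin{proof}
Let $\mathcal F=H+\frac t2E$. Since $t\ge\kappa\epsilon$, we have $2\epsilon|(y_t,y)|\le\frac\alpha2\|y\|^2+\frac t8E$, and so
\[
\tfrac\alpha2\|y\|^2+\tfrac38tE\le\mathcal F\le C\|y\|^2+\tfrac58tE .
\]
Also $\epsilon^2\|y_t\|^2\le tE$ and $4\epsilon\le\alpha t/4$. By \eqref{ids} and Young's inequality,
\[
\mathcal F'+\tfrac32E+\tfrac\alpha4t\|y_t\|^2\le(m_ty,y)+2(g,y)+\tfrac t{2\alpha}\|g\|^2\le\tfrac12E+C(1+\ell^2)\mathcal F+CS .
\]
Gronwall's inequality gives \eqref{w1}. Multiplying by $t$ and using the upper bound for $\mathcal F$, we get
\[
(t\mathcal F)'+\tfrac38tE+\tfrac\alpha4t^2\|y_t\|^2\le C(1+\ell^2)\,t\mathcal F+C\|y\|^2+CtS,
\]
which gives \eqref{w2}.
\end{proof}

\begin{lemma}\label{smooth}
Let $W=|u_{tt}|_1^2+t\|u_{ttt}\|^2+|u_{ttt}|_{-1}^2$. For $0<\tau<T$,
\begin{align}
\sup_{(0,T]}t\|u_{tt}\|^2+\int_0^TtW&\le C,\label{s1}\\
\sup_{[\tau,T]}\|u_{tt}\|^2+\int_\tau^TW&\le C\Big(1+\frac1\tau\int_0^\tau\|u_{tt}\|^2\Big).\label{s2}
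\end{align}
\end{lemma}

\begin{proof}
On $[0,T-h]$ let $z=h^{-1}(u(\cdot+h)-u)$ and $m=1-k(u(\cdot+h)+u)$. Equation \eqref{W} reads $(u-ku^2)_{tt}+\delta Au_t+c^2Au=0$. Its average over $(t,t+h)$ is
\[
(mz)_t+\delta Az=-c^2h^{-1}\int_t^{t+h}Au .
\]
As $|z|_1\le C$, this gives $\|Az\|\le C(1+\|z_t\|)$. The function $y=z_t$ solves $my_t+\delta Ay=-2m_ty-m_{tt}z-c^2Az$. So Lemma \ref{weights} applies, uniformly in $h$, with $\epsilon=s=0$, $f=0$, $\rho=1$ and $\ell=C(1+\|m_{tt}\|)$.

Since $\int\|z_t\|^2\le\int\|u_{tt}\|^2$, letting $h\to0$ in \eqref{w2} bounds all terms of \eqref{s1} except the last term of $W$. For that term we use
\begin{equation}\label{diffW}
au_{ttt}+\delta Au_{tt}=6ku_tu_{tt}-c^2Au_t,
\end{equation}
which gives $|u_{ttt}|_{-1}\le C(1+|u_{tt}|_1)$.

Next apply \eqref{w1} to $y(\sigma+\cdot)$, where $0<\sigma<\tau/2$, and let $h\to0$. Since $t-\sigma\ge t/2$ for $t\geq\tau$, the left side of \eqref{s2} is at most $C(1+\|u_{tt}(\sigma)\|^2)$. Averaging over $\sigma$ finishes the proof.
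\end{proof}

The proof of Theorem \ref{thm1} has four steps.
\begin{enumerate}
\item[\bf Step 1:] We bound $u^\tau$ uniformly, as long as it stays close to $u$ in weak norms.
\item[\bf Step 2:] We estimate $x$ in those norms, and deduce that $u^\tau$ exists on $[0,T]$.
\item[\bf Step 3:] We pass to the phase space norm by means of time weights.
\item[\bf Step 4:] We treat the infinite horizon.
\end{enumerate}

\begin{proof}[Proof of Step 1]
Let $[0,T_\tau)\subset[0,T)$ be the largest interval on which $u^\tau$ exists and
\begin{equation}\label{boot}
2k\|x\|_{L^\infty}\le\alpha,\qquad\|x_t\|\le1 .
\end{equation}
On it, $a^\tau=1-2ku^\tau$ satisfies $\alpha\le a^\tau\le C$, and $\|u_t^\tau\|\le C$. The multiplier $u^\tau_{tt}$ gives
\[
\frac d{dt}\Big[\tau\|u^\tau_{tt}\|^2+b|u_t^\tau|_1^2+2c^2(Au^\tau,u^\tau_t)-\frac{4k}3\int_\Omega(u^\tau_t)^3\Big]+2(a^\tau u^\tau_{tt},u^\tau_{tt})=2c^2|u^\tau_t|_1^2 .
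\]
We have $\|u_t^\tau\|_{L^3}^3\le C\|u_t^\tau\|^{3/2}|u_t^\tau|_1^{3/2}\le C|u_t^\tau|_1^{3/2}$ and $|u^\tau|_1^2\le C+C\int_0^t|u_t^\tau|_1^2$. The inequalities of Young and Gronwall therefore yield
\begin{equation}\label{ub}
\tau\|u^\tau_{tt}\|^2+|u^\tau_t|_1^2+\int_0^t\|u^\tau_{tt}\|^2\le C .
\end{equation}
Integration of \eqref{J} gives
\[
bA(u^\tau-u_0)=-\tau(u^\tau_{tt}-u_2)-\int_0^t\big(a^\tau u^\tau_{tt}-2k(u^\tau_t)^2+c^2Au^\tau\big).
\]
By \eqref{ub} and Gronwall's inequality, $\|Au^\tau\|\le C$. The same identity then shows that
\begin{equation}\label{holdert}
\|A(u^\tau(t)-u_0)\|\le C(\tau+t)^{1/2}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Step 2]
Let $m=1-k(u^\tau+u)$. By Step 1, $\alpha\le m\le C$, $|m_t|_1\le C$ and $\int\|m_{tt}\|^2\le C$. Subtract \eqref{W} from \eqref{J} and integrate in time:
\begin{equation}\label{intdiff}
(mx)_t+\delta Ax+c^2\int_0^tAx=-\tau\mathcal R,\qquad \mathcal R=u^\tau_{tt}-u_2+c^2A(u^\tau-u_0).
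\end{equation}
Solve for $mx_t+\delta Ax$, square, divide by $m$ and integrate over $\Omega$. This gives
\[
(mx_t,x_t)+\delta\frac d{dt}|x|_1^2+\delta^2(m^{-1}Ax,Ax)\le C\Big(|x|_1^2+\int_0^t\|Ax\|^2+\tau^2\|\mathcal R\|^2\Big).
\]
Since $\int\|\mathcal R\|^2\le C$, Gronwall's inequality yields
\begin{equation}\label{low}
|x(t)|_1^2+\int_0^t\big(\|x_t\|^2+\|Ax\|^2\big)\le C\tau^2 .
\end{equation}
Inserting this in \eqref{intdiff}, we find
\begin{equation}\label{Ax}
\|Ax\|\le C\big(\|x_t\|+\tau+\tau\|u^\tau_{tt}\|\big).
\end{equation}
Moreover $\|x_t(t)\|^2\le2\int_0^t\|x_t\|\|x_{tt}\|\le C\tau$. Hence
\begin{equation}\label{half}
\|x_t\|+\|Ax\|\le C\sqrt\tau .
\end{equation}
For small $\tau$, both inequalities in \eqref{boot} thus hold with half their right sides. Since the $\Hb$ norm of the solution stays bounded, $T_\tau=T$ and $u^\tau$ exists on $[0,T]$.
\end{proof}

\begin{proof}[Proof of Step 3]
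Let $s=\kappa\tau$. On $[0,s]$ the bounds of the theorem follow from \eqref{holder}, \eqref{ub} and \eqref{half}. On $[s,T]$ the function $y=x_t$ solves
\begin{equation}\label{eqy}
\tau y_{tt}+my_t+bAy=-2m_ty-m_{tt}x-c^2Ax-\tau c^2Au_t-\tau u_{ttt}.
\end{equation}
By \eqref{Ax}, Lemma \ref{weights} applies with $\epsilon=\tau$ and
\begin{equation}\label{choice}
f=-\tau u_{ttt},\qquad\ell=C(1+\|m_{tt}\|+\|Au_t\|),\qquad\rho=\tau(1+\|u_{tt}\|).
\end{equation}
Thus $S\le\tau^2W+\ell^2\rho^2$, and \eqref{s1} gives $\int_s^TtS\le C\tau^2$. By \eqref{ub}, \eqref{s1} and \eqref{half}, $F(s)\le C\tau$. Now \eqref{w2} and \eqref{low} yield
\begin{equation}\label{point}
t\|x_t\|^2+t^2\big(\tau\|x_{tt}\|^2+|x_t|_1^2\big)\le C\tau^2\qquad(s\le t\le T).
\end{equation}
Finally, \eqref{Ax} gives $\|Ax\|\le C(F^{1/2}+\rho)\le C\tau t^{-1/2}$. This proves the theorem for finite $T$.
\end{proof}

\begin{proof}[Proof of Step 4]
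Let $T^*=\infty$. Consider first a solution of $\epsilon y_{ttt}+y_{tt}+\beta Ay_t+c^2Ay=f$ on an interval $[t_1,t_2]$. With $N=2c^2/\delta$ and $Y=\epsilon y_{tt}+\beta Ay$, put
\[
\mathcal L=\epsilon\|y_{tt}\|^2+\beta|y_t|_1^2+2c^2(Ay,y_t)+N\big(2\epsilon(y_{tt},y_t)+\|y_t\|^2+c^2|y|_1^2\big)+\eta\|Y\|^2 .
\]
Then
\[
\tfrac12\mathcal L'+(1-N\epsilon)\|y_{tt}\|^2+(N\beta-c^2)|y_t|_1^2+\eta(y_{tt}+c^2Ay,Y)=(f,y_{tt}+Ny_t+\eta Y).
\]
Fix $\eta>0$ small. For all small $\epsilon\ge0$, $\mathcal L$ is comparable to $\mathcal E_y=\epsilon\|y_{tt}\|^2+|y_t|_1^2+\|Ay\|^2$. Moreover $\mathcal L'+c_0\mathcal D_y\le C\|f\|^2$, where $c_0>0$ and $\mathcal D_y=\|y_{tt}\|^2+|y_t|_1^2+\|Ay\|^2$. For a small $\omega>0$ define
\[
\|y\|_Z^2=\sup_{[t_1,t_2]}e^{2\omega(t-t_1)}\big(|y_t|_1^2+\|Ay\|^2\big)+\int_{t_1}^{t_2}e^{2\omega(t-t_1)}\mathcal D_y .
\]
The differential inequality and the product rule give, respectively,
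\begin{equation}\label{Z}
\|y\|_Z\le K_0\big(\mathcal E_y(t_1)^{1/2}+\|e^{\omega(t-t_1)}f\|_{L^2(L^2)}\big),\qquad
k\|e^{\omega(t-t_1)}(yz)_{tt}\|_{L^2(L^2)}\le K_1\|y\|_Z\|z\|_Z,
\end{equation}
with $K_0,K_1$ independent of $\epsilon,t_1,t_2$. We apply \eqref{Z} three times.

First take $y=u$, $\epsilon=0$ and $f=k(u^2)_{tt}$. By Lemma \ref{decay}, $\mathcal E_u(t_1)$ is as small as we wish for a suitable $t_1\ge1$. A continuity argument in $t_2$ then gives $K_0K_1\|u\|_Z\le\frac14$ with $t_2=\infty$.

Next take the difference quotient $z$ of Lemma \ref{smooth}, for which $f=k((u(\cdot+h)+u)z)_{tt}$. We get $\|z\|_Z\le2K_0\mathcal E_z(t_1)^{1/2}$. The proof of that lemma bounds $\mathcal E_z(t_1)$ uniformly in $h$. Hence $e^{\omega t}u_{ttt}$ and $e^{\omega t}Au_t$ belong to $L^2(t_1,\infty;L^2)$.

Finally take $y=x$, $\epsilon=\tau$ and $f=k(2ux+x^2)_{tt}-\tau(u_{ttt}+c^2Au_t)$. Step 3 on $[0,t_1+1]$ gives $\mathcal E_x(t_1)\le C\tau^2$. So, as long as $u^\tau$ exists,
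\[
\|x\|_Z\le C\tau+\tfrac12\|x\|_Z+K_0K_1\|x\|_Z^2 .
\]
For small $\tau$, continuity in $t_2$ gives $\|x\|_Z\le C\tau$, and $u^\tau$ is global. Theorem \ref{thm1} follows after halving $\omega$.
\end{proof}

\section{A two-sided estimate for the initial layer}

Let $B=ba_0^{-1}A$. This operator is positive and self-adjoint, with domain $\DA$, for the inner product $(a_0\,\cdot,\cdot)$. Multiplication by $a_0^{\pm1}$ is bounded on $V$ and $V'$, so $\|B^{j/2}f\|\asymp|f|_j$ for $j=-1,0,1,2$. For $(w,v)\in V'\times L^2$, let $p$ and $p^0$ solve
\begin{equation}\label{layer}
\tau p_{tt}+a_0p_t+bAp=0,\qquad a_0p^0_t+bAp^0=0,\qquad p(0)=p^0(0)=-B^{-1}w,\quad p_t(0)=v .
\end{equation}
Thus $p^0_t=e^{-tB}w$. Put
\[
\Psi[w,v]=p-p^0,\qquad L_\tau[w,v]=\sup_{t\ge0}|\Psi[w,v](t)|_1 .
\]

\begin{proposition}\label{linear}
$L_\tau[w,v]\asymp\M_\tau[w,v]$, uniformly in $(w,v)\in V'\times L^2$ and $0<\tau\le1$.
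\end{proposition}

Both sides are seminorms in $(w,v)$. It follows directly from \eqref{defM} that
\begin{gather}
\M_\tau[w,v]\le C\big(|w|_{-1}+\sqrt\tau\|v\|\big),\qquad\M_\tau[0,v]\le C\tau|v|_1,\qquad\M_\tau[w,w]\le C\tau[w],\label{three}\\
\M_\tau[w,v]\le C\sqrt\tau\,(\|w\|+\|v\|),\qquad \M_\tau[w,v]\le C\tau\,(|w|_1+|v|_1).\label{two}
\end{gather}
We also need the functional $\mathcal K(\sigma,f)=\inf_{h\in\DA}(\|f-h\|+\sigma\|Ah\|)$. Clearly $\|Q_\lambda f\|\le\mathcal K(1/\lambda,f)$. Conversely, the choice $h=\Pi_{1/\sigma}f$ and a dyadic sum give $\mathcal K(\sigma,f)\le C\sigma^{1/2}[f]$. Hence $[f]\asymp\sup_\sigma\sigma^{-1/2}\mathcal K(\sigma,f)$. Since $\|Bh\|\asymp\|Ah\|$, one obtains a quantity equivalent to $[f]$ by using the spectral projections $\tilde\Pi_\lambda$, $\tilde Q_\lambda$ of $B$. Moreover,
\begin{equation}\label{besov}
\|Be^{-\sigma B}f\|\le C\sigma^{-1}\mathcal K(\sigma,f)\le C\sigma^{-1/2}[f].
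\end{equation}

\begin{proof}[Proof of Proposition \ref{linear}]
In this proof $E$ and $H$ are the functionals of $p$, with $m=a_0$, $\epsilon=\tau$ and $\beta=b$.

\smallskip\noindent{\bf Step 1: the upper bound.}
We show that $L_\tau$ also satisfies the three inequalities \eqref{three}. The upper bound then follows from
\[
(w,v)=(Qw,Qv)+(0,\Pi(v-w))+(\Pi w,\Pi w).
\]
The first inequality holds because the energies of $p$ and $p^0$ do not increase.

For the second, let $w=0$, $v\in V$ and $\vartheta=ve^{-a_0t/\tau}$. The function $z=p_t-\vartheta$ solves $\tau z_t+a_0z+bAp=0$, and $z(0)=p(0)=0$. Therefore
\[
\tfrac12\frac d{dt}\big(\tau\|z\|^2+b|p|_1^2\big)\le b|p|_1|\vartheta|_1 .
\]
Since $|\vartheta|_1\le C(1+t/\tau)e^{-\alpha t/\tau}|v|_1$, we get $|p(t)|_1\le\int_0^\infty|\vartheta|_1\le C\tau|v|_1$.

For the third, first let $w=0$ and $v\in L^2$. Then $E(0)=\tau\|v\|^2$, $H(0)=0$, $-H\le C\tau^2\|p_t\|^2\le C\tau E(0)$, and $\int_0^\infty\|p_t\|^2\le CE(0)$. The second identity in \eqref{ids} gives $tE(t)\le\int_0^tE\le C\tau E(0)$. Hence
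\begin{equation}\label{prop}
|\Psi[0,v](t)|_1\le C\tau t^{-1/2}\|v\| .
\end{equation}
Now $\Psi[w,w]$ solves the first equation of \eqref{layer} with zero data and source $-\tau p^0_{tt}=\tau Be^{-tB}w$. Whenever this source is integrable in time with values in $L^2$, Duhamel's formula and \eqref{prop} give
\begin{equation}\label{duh}
|\Psi[w,w](t)|_1\le C\tau\int_0^t(t-\sigma)^{-1/2}\|Be^{-\sigma B}w\|\,d\sigma .
\end{equation}
By \eqref{besov}, the right side is at most $C\tau[w]$.

\smallskip\noindent{\bf Step 2: the lower bound at low frequencies.}
Write $L=L_\tau[w,v]$. Let $M\ge1$, to be fixed in Step 3, and put $\Lambda=M/\tau$. For $z>0$, the Laplace transform of $\Psi=\Psi[w,v]$ satisfies $|\hat\Psi(z)|_1\le L/z$. From \eqref{layer},
\[
(\tau z^2+a_0z)\hat\Psi+bA\hat\Psi=\tau(v-J_zw),\qquad J_z=z(z+B)^{-1}.
\]
Let $0<\lambda\le\Lambda$ and $z\in\{\lambda,2\lambda\}$. Since $|\tilde\Pi_\lambda f|_1\le C\min(|f|_1,\lambda|f|_{-1})$, we obtain
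\begin{equation}\label{lap}
\tau|\tilde\Pi_\lambda(v-J_zw)|_1\le C_ML .
\end{equation}
At an eigenvalue $\mu\le\lambda$ of $B$, the symbol of $J_{2\lambda}-J_\lambda$ is $\lambda\mu/((\lambda+\mu)(2\lambda+\mu))\ge\mu/(6\lambda)$. Subtracting the two cases of \eqref{lap} therefore gives
\begin{equation}\label{lap2}
\tau\lambda^{-1}|B\tilde\Pi_\lambda w|_1\le C_ML\qquad(0<\lambda\le\Lambda).
\end{equation}
In particular $\tau\lambda^{1/2}\|(\tilde\Pi_\lambda-\tilde\Pi_{\lambda/2})w\|\le C_ML$, and a geometric sum gives $\tau[\tilde\Pi_\Lambda w]\le C_ML$. The symbol of $I-J_\Lambda$ is at most $\mu/\Lambda$. So \eqref{lap} and \eqref{lap2}, with $z=\lambda=\Lambda$, give $\tau|\tilde\Pi_\Lambda(v-w)|_1\le C_ML$.

By \eqref{three} and Step 1, both seminorms of the pair $(\tilde\Pi_\Lambda w,\tilde\Pi_\Lambda v)$ are at most $C_ML$. Consequently $L_\tau[\tilde Q_\Lambda w,\tilde Q_\Lambda v]\le C_ML$ as well. It remains to prove the lower bound when $\tilde\Pi_\Lambda w=\tilde\Pi_\Lambda v=0$.

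\smallskip\noindent{\bf Step 3: the lower bound at high frequencies.}
For such data,
\[
\tau\|p(0)\|^2+|\tau v+a_0p(0)|_{-1}^2\le CM^{-1}\tau^2E(0).
\]
The primitive $\int_0^tp-(bA)^{-1}(\tau v+a_0p(0))$ solves the same equation as $p$, and its energy does not increase. Hence $\|p(t)\|^2\le CM^{-1}\tau E(0)$, and so $|H(t)|\le CM^{-1/2}\tau E(0)$ for all $t$.

Since $E'\ge-C\tau^{-1}E$, we have $E\ge c_1E(0)$ on $[\tau,2\tau]$ for some $c_1>0$. On the same interval,
\[
|p|_1\le L+|p^0|_1\le L+Ce^{-M}E(0)^{1/2}.
\]
By \eqref{ids}, $2E=H'+4b|p|_1^2$. Integration over $[\tau,2\tau]$ gives
\[
c_1E(0)\le C\big(M^{-1/2}+e^{-2M}\big)E(0)+CL^2,
\]
where $c_1$ and $C$ do not depend on $M$. Fixing $M$ large, we get $E(0)\le CL^2$. Since $E(0)\asymp|w|_{-1}^2+\tau\|v\|^2$, the first inequality of \eqref{three} completes the proof.
\end{proof}

\section{The exact rate -- proof of Theorem \ref{thm2}}

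Two more facts are needed. The nonlinear error agrees with the error of the layer up to a smaller term, and it is never of smaller order than $\tau$.

\begin{proposition}\label{reduce}
For small $\tau$, $\ \big|\Err_T(\tau)-L_\tau[w_0,u_2]\big|\le C\sqrt{\tau\,\mm(\tau)}$.
\end{proposition}

\begin{lemma}\label{sat}
If $\liminf_{\tau\to0}\Err_T(\tau)/\tau=0$, then $U_0=0$.
\end{lemma}

\begin{proof}[\bf Proof of Proposition \ref{reduce}]
If $T=\infty$, Theorem \ref{thm1} gives $0\le\Err_\infty-\Err_1\le C\tau$. We may thus assume that $T$ is finite. Put
\[
\nu=1+\|\Pi w_0\|+\tau^{-1/2}|Qw_0|_{-1}.
\]
For every $\lambda>0$ we have $\|\Pi w_0\|\le\lambda^{1/2}|w_0|_{-1}+\lambda^{-1/2}[\Pi w_0]$. Taking $\lambda=\mm/\tau$ and using $|Qw_0|_{-1}^2\le|w_0|_{-1}\mm$, we find $\tau\nu\le C\sqrt{\tau\mm}$. So it suffices to prove the estimate with $C\tau\nu$ on the right.

Let $w_\tau=w_0-\tau c^2a_0^{-1}Au_1$. Then $|w_\tau-w_0|_{-1}\le C\tau$, and $L_\tau[w_\tau,u_2]=L_\tau[w_0,u_2]+O(\tau)$. Let $p,p^0,\Psi$ correspond to the pair $(w_\tau,u_2)$, and put
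\[
\bar p=p-p(0),\qquad\bar p^0=p^0-p(0),\qquad q=u^\tau_t-u_1-\bar p,\qquad q^0=u_t-u_1-\bar p^0 .
\]
The functions $\bar p,\bar p^0$ solve the equations \eqref{layer} with source $a_0w_\tau=2ku_1^2-c^2Au_0-bAu_1$. Hence $q$ and $q^0$ have zero initial data and satisfy
\begin{gather}
\tau q_{tt}+a_0q_t+bAq=G(u^\tau),\qquad a_0q^0_t+bAq^0=G(u)+\tau c^2Au_t,\label{eqq}\\
G(y)=2k(y-u_0)y_{tt}+2k(y_t^2-u_1^2)-c^2A(y-u_0).\nonumber
\end{gather}
We must estimate $Ax$ and $r:=q-q^0=x_t-\Psi$. As before, $s=\kappa\tau$.

\smallskip\noindent{\bf Step 1: the interval $[0,s]$.}
Let $\N_\epsilon(y)^2=\sup_{[0,s]}(\epsilon\|y_t\|^2+b|y|_1^2)+\int_0^s\|y_t\|^2$. Split
\[
(w_\tau,u_2)=(\Pi w_0,u_2)+(w_\tau-\Pi w_0,0).
\]
For the first part, apply \eqref{basic} to $\bar p,\bar p^0$ with $g=a_0\Pi w_0$. For the second, apply it to $p,p^0$ with $g=0$. This gives $\N_\tau(\bar p)+\N_0(\bar p^0)\le C\sqrt\tau\,\nu$. By \eqref{ub} and \eqref{holdert},
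\[
\|G(u^\tau)\|_{L^2(0,s;L^2)}\le C\sqrt\tau\,\big(\sqrt\tau+\N_\tau(\bar p+q)\big).
\]
By \eqref{holder}, the source for $q^0$ obeys the same bound with $\N_0(\bar p^0+q^0)$. Apply \eqref{basic} to \eqref{eqq}, and absorb the terms in $q$ and $q^0$ for small $\tau$. We obtain
\begin{equation}\label{inlayer}
\N_\tau(q)+\N_0(q^0)\le C\tau\nu,\qquad\N_\tau(u_t^\tau-u_1)+\N_0(u_t-u_1)\le C\sqrt\tau\,\nu .
\end{equation}
On $[0,s]$ it follows that $|r|_1\le C\tau\nu$ and $\|x_t\|\le\int_0^s\|x_{tt}\|\le C\tau\nu$. By \eqref{Ax}, also $\|Ax\|\le C\tau\nu$ there.

\smallskip\noindent{\bf Step 2: intermediate norms on $[s,T]$.}
By \eqref{inlayer} and \eqref{s2},
\begin{equation}\label{Wnu}
\sup_{[\tau,T]}\|u_{tt}\|^2+\int_\tau^TW\le C\nu^2 .
\end{equation}
Return to \eqref{eqy} with the choices \eqref{choice}. Step 1 and \eqref{Wnu} give $F(s)+\int_s^TS\le C\tau^2\nu^2$. So \eqref{w1} and \eqref{Ax} yield
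\begin{equation}\label{mid}
\sup_{[0,T]}\|Ax\|^2+\int_s^T\big(|x_t|_1^2+t\|x_{tt}\|^2\big)\le C\tau^2\nu^2 .
\end{equation}

Next let $\chi$ be smooth, with $0\le\chi\le1$, $\chi=0$ on $[0,\tau]$, $\chi=1$ on $[2\tau,\infty)$ and $|\chi'|\le2/\tau$. The function $y=\chi q^0_t$ solves
\[
a_0y_t+bAy=\chi\big(2k(u-u_0)u_{ttt}+6ku_tu_{tt}-c^2Au_t+\tau c^2Au_{tt}\big)+\chi'a_0q_t^0 .
\]
By \eqref{holder} and \eqref{diffW}, the squared $L^2$ norm of the bracket is at most $C(W+\|Au_t\|^2)$ for $t\ge\tau$. By \eqref{Wnu} and \eqref{inlayer}, the right side has norm at most $C\nu$ in $L^2(0,T;L^2)$. Hence \eqref{basic} gives
\begin{equation}\label{qtt}
\|q^0_{tt}\|_{L^2(s,T;L^2)}\le C\nu,\qquad\|q_t^0(s)\|\le\int_0^s\|y_t\|\le C\sqrt\tau\,\nu .
\end{equation}

\smallskip\noindent{\bf Step 3: the remainder.}
On $[s,T]$,
\[
\tau r_{tt}+a_0r_t+bAr=2k(u^\tau-u_0)x_{tt}+2kxu_{tt}+2k(u_t^\tau+u_t)x_t-c^2Ax-\tau c^2Au_t-\tau q^0_{tt}.
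\]
By \eqref{holdert}, \eqref{mid} and \eqref{qtt}, the right side has norm at most $C\tau\nu$ in $L^2(s,T;L^2)$. By \eqref{inlayer} and \eqref{qtt}, $E_r(s)\le C\tau^2\nu^2$. So \eqref{basic} gives $E_r\le C\tau^2\nu^2$ on $[s,T]$. With Step 1 and \eqref{mid}, this shows that
\[
\Err_T(\tau)=\sup_{[0,T]}|\Psi|_1+O(\tau\nu).
\]
Finally, \eqref{point} and the bound for $E_r$ give $E_\Psi(T)\le C\tau^2\nu^2$. The source $\tau Be^{-tB}w_\tau$ in the equation for $\Psi$ has norm at most $C\tau$ in $L^2(T,\infty;L^2)$. By \eqref{basic}, $|\Psi(t)|_1\le C\tau\nu$ for $t\ge T$, and the proposition follows.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{sat}]
We may take $T$ finite. Divide \eqref{intdiff} by $\tau$ and pass to the limit along a sequence on which $\Err_T(\tau)/\tau\to0$. Together with \eqref{W}, this gives
\begin{equation}\label{over}
u_{tt}+c^2Au=g_0,\qquad g_0+\delta Au_t=k(u^2)_{tt}\qquad\text{on }(0,T),
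\end{equation}
where $g_0=u_2+c^2Au_0$. Eliminating $Au_t$, we find $(\delta c^{-2}u_t+ku^2)_{tt}=g_0$. So $\delta c^{-2}u_t+ku^2$ is a polynomial in $t$. It belongs to $L^2(0,T;\DA)$, hence its coefficients lie in $\DA$. Thus $u$ solves a polynomial ordinary differential equation in the Banach algebra $\DA$, and $u:(0,T)\to\DA$ is real analytic.

The function $y=u-c^{-2}A^{-1}g_0$ solves $y_{tt}+c^2Ay=0$. Extend $y$, and with it $u$, to $t\in\mathbb R$ by the wave group. For each $j$, the quantity $|\partial_t^{j+1}y|_1^2+c^2\|A\partial_t^jy\|^2$ is constant in time. So the Cauchy estimates at $t=T/2$ hold at every time. Therefore $u:\mathbb R\to\DA$ is analytic, it and each of its derivatives are bounded, and \eqref{over} holds on $\mathbb R$.

We now take mean values over $\mathbb R$; the derivative of a bounded function has mean zero. The second equation of \eqref{over} gives $g_0=0$, and then shows that $\delta Au-k(u^2)_t$ is constant. This constant is zero, because $Au=-c^{-2}u_{tt}$ has mean zero. Consequently
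\[
\delta|u|_1^2=\frac{2k}3\frac d{dt}\int_\Omega u^3,\qquad\|u_t\|^2=c^2|u|_1^2+\frac d{dt}(u_t,u),
\]
and both have mean zero. The conserved energy $\|u_t\|^2+c^2|u|_1^2$ must then vanish. So $u\equiv0$, and $g_0=0$ gives $u_2=0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Since $\tau\le\mm$, Propositions \ref{linear} and \ref{reduce} give $\Err_T\le C\mm$. They also give $\mm\le\tau+C\Err_T+C\sqrt{\tau\mm}$, and hence $\mm\le C(\tau+\Err_T)$. If $U_0\ne0$, Lemma \ref{sat} shows that $\tau\le C\Err_T$ for small $\tau$.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
Part a) follows from the first bound in \eqref{three}, the second bound in \eqref{two}, and the density of $V$ in $V'$. If $u_1\in\DA$, then $w_0\in L^2$, and \eqref{two} with the density of $V$ in $L^2$ gives $\mm=o(\tau^{1/2})$.

For the optimality in b), take $U_0=(0,u_1,0)$ with $u_1\in\DA$. Then $|Q(u_1^2)|_{-1}=O(\tau^{3/2})$, so $\mm\ge\delta|Qu_1|_1$ for small $\tau$. Choose distinct eigenvalues $\mu_j\to\infty$ of $A$, with normalized eigenfunctions $\varphi_j$, such that the numbers $\varepsilon_j=\varepsilon(2/\mu_j)$ are summable. Let $u_1$ be any nonzero multiple of $\sum_j\varepsilon_j^{1/2}\mu_j^{-1}\varphi_j$. At $\tau=2/\mu_j$, the quotient $\mm/(\varepsilon_j\tau^{1/2})$ is at least a fixed multiple of $\varepsilon_j^{-1/2}$, which is unbounded.

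In c), the conditions are necessary because of the first two terms of \eqref{defM}. They are sufficient by summation over dyadic blocks; when $\theta\le\frac12$, the term $\sqrt\tau\|Qu_2\|$ is simply bounded by $\sqrt\tau\|u_2\|$.

In d), necessity follows from the first and last terms of \eqref{defM}. Sufficiency follows from \eqref{three}, since $w_0\in\mathcal B^1$ means $[w_0]<\infty$. The last assertion is Lemma \ref{sat}.
\end{proof}

\section{Smooth data and the exponent $3/4$ -- proof of Theorem \ref{thm3}}

Under the hypotheses of the theorem, $u_2\in V$ and $w_0\in H^1(\Omega)$. The trace of $w_0$ is $\gamma$, because $a_0=1$ and $u_1=0$ on $\Gamma$. If $\gamma=0$, then $w_0\in V$, and the assertions follow from \eqref{two} and Theorem \ref{thm2}. In general, the leading error comes from a region of duration $\tau$ and width $\sqrt\tau$ along $\Gamma$.

\medskip\noindent{\bf Step 1: reductions.}
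Let $d=\operatorname{dist}(\cdot,\Gamma)$, which is of class $C^2$ in a collar of $\Gamma$. The trace inequality on the level sets of $d$ gives, for $f\in H^1(\Omega)$ and all $r>0$,
\begin{equation}\label{split}
\|fe^{-d/r}\|\le Cr^{1/2}\|f\|_{H^1},\qquad|f(1-e^{-d/r})|_1\le Cr^{-1/2}\|f\|_{H^1}.
\end{equation}
With $r=\sqrt\tau$, \eqref{two} and Proposition \ref{linear} give
\begin{equation}\label{34}
L_\tau[f,0]\asymp\M_\tau[f,0]\le C\tau^{3/4}\|f\|_{H^1}.
\end{equation}
With $r=\sqrt\sigma$ we get $\|Be^{-\sigma B}f\|\le C\sigma^{-3/4}\|f\|_{H^1}$, which we insert in \eqref{duh}. With $r=\sqrt t$, we bound $\Psi[0,f](t)$ by using \eqref{prop} for the first part of $f$ and $L_\tau[0,v]\le C\tau|v|_1$ for the second. Since $\Psi[f,0]=\Psi[f,f]-\Psi[0,f]$, the result is
\begin{equation}\label{tail}
|\Psi[f,0](t)|_1\le C\tau t^{-1/4}\|f\|_{H^1}.
\end{equation}

By \eqref{34} and Proposition \ref{reduce}, $\Err_T(\tau)=L_\tau[w_0,0]+O(\tau^{7/8})$. It is therefore enough to prove
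\begin{equation}\label{goal}
\lim_{\tau\to0}\tau^{-3/4}L_\tau[f,0]=C_*\delta^{-1/4}\|f\|_{L^2(\Gamma)}\qquad(f\in H^1(\Omega)).
\end{equation}
Elements of $V$ contribute only $O(\tau)$. So, by \eqref{34} and density, we may assume that $f\in C^2(\overline\Omega)$ is supported in the collar.

Let $\eta=\sqrt{b\tau}$, fix $N,\Sigma\ge1$, and put $w=fe^{-d/(N\eta)}$. By \eqref{split}, \eqref{two} and \eqref{tail},
\begin{equation}\label{cut}
\Big|L_\tau[f,0]-\sup_{t\le\Sigma\tau}|\Psi[w,0](t)|_1\Big|\le C\big(N^{-1/2}+\Sigma^{-1/4}\big)\tau^{3/4},
\end{equation}
with $C$ independent of $N$ and $\Sigma$.

\medskip\noindent{\bf Step 2: the boundary profile.}
Let $P(\rho,\sigma)$ and $P^0(\rho,\sigma)$ solve
\[
P_{\sigma\sigma}+P_\sigma-P_{\rho\rho}=e^{-\rho/N},\qquad P^0_\sigma-P^0_{\rho\rho}=e^{-\rho/N}\qquad(\rho,\sigma>0),
\]
with zero initial and boundary values. Both are continuous in $\sigma\ge0$ with values in $H^2(0,\infty)$, and continuously differentiable with values in $L^2(0,\infty)$. Their sine transforms in $\rho$ are $\xi^{-2}(1-\Theta)$ and $\xi^{-2}(1-e^{-\xi^2\sigma})$, each multiplied by $\sqrt{2/\pi}\,\xi/(\xi^2+N^{-2})$. Hence
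\begin{equation}\label{CN}
C_{N,\Sigma}^2:=\sup_{\sigma\le\Sigma}\|P_\rho-P^0_\rho\|_{L^2(0,\infty)}^2=\frac2\pi\sup_{\sigma\le\Sigma}\int_0^\infty\frac{(\Theta-e^{-\xi^2\sigma})^2}{(\xi^2+N^{-2})^2}\,d\xi .
\end{equation}
If $\zeta\in C(\overline\Omega)$ is supported in the collar, the coarea formula gives
\begin{equation}\label{coarea}
\eta^{-1/2}\|\zeta\,\varphi(d/\eta)\|\to\|\zeta\|_{L^2(\Gamma)}\|\varphi\|_{L^2(0,\infty)}\qquad(\eta\to0),
\end{equation}
uniformly for $\varphi$ in compact subsets of $L^2(0,\infty)$.

Let $p,p^0$ correspond to the pair $(w,0)$, and put $Y=\tau fP(d/\eta,t/\tau)$. As $|\nabla d|=1$ in the collar,
\[
\tau Y_{tt}+a_0Y_t+bAY-a_0w=(a_0-1)f\,(P_\sigma-e^{-\rho/N})-\eta(2\nabla f\cdot\nabla d+f\Delta d)P_\rho-\eta^2(\Delta f)P ,
\]
where $\rho=d/\eta$ and $\sigma=t/\tau$. The function $a_0-1$ is continuous and vanishes on $\Gamma$. By \eqref{coarea}, the right side is thus $o(\tau^{1/4})$ in $L^2$, uniformly for $t\le\Sigma\tau$.

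The function $p-p(0)$ solves the first equation of \eqref{layer} with source $a_0w$ and, like $Y$, has zero initial data. So \eqref{basic} gives $|p-p(0)-Y|_1=o(\tau^{3/4})$ on $[0,\Sigma\tau]$. The same computation applies to $p^0-p(0)$ and $Y^0=\tau fP^0(d/\eta,t/\tau)$. Applying \eqref{coarea} to $\nabla(Y-Y^0)$, and noting that $\tau\eta^{-1/2}=b^{-1/4}\tau^{3/4}$, we obtain
\[
\lim_{\tau\to0}\tau^{-3/4}\sup_{t\le\Sigma\tau}|\Psi[w,0](t)|_1=C_{N,\Sigma}\,\delta^{-1/4}\|f\|_{L^2(\Gamma)} .
\]
By \eqref{CN} and monotone convergence, $C_{N,\Sigma}\uparrow C_*>0$ as $N,\Sigma\to\infty$. Now \eqref{cut} gives \eqref{goal}. Taking $f$ with nonzero trace, we see from \eqref{34} that $C_*<\infty$. \qed

\appendix
\section{Two facts on the Westervelt equation}\label{app}

Local solvability follows from maximal regularity in the usual way; compare \cite{KL,MW}. Write \eqref{W}, for $v=u_t$ and $u=u_0+\int_0^tv$, as
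\[
a_0v_t+\delta Av=2k(u-u_0)v_t+2kv^2-c^2Au,\qquad v(0)=u_1 .
\]
By \eqref{basic}, the solution operator of the left side is bounded from $L^2(0,T;L^2)\times V$ into $H^1(L^2)\cap L^2(\DA)\cap C(V)$, uniformly for $T\le1$. On a ball of this space the right side has Lipschitz constant $O(T^{1/2})$ into $L^2(0,T;L^2)$, because $\|A(u-u_0)\|\le T^{1/2}\|Av\|_{L^2(L^2)}$. The contraction principle gives a unique local solution, and hence the maximal one.

\begin{lemma}\label{decay}
If $T^*=\infty$, then $\int_0^\infty\big(\|Au\|^2+|u_t|_1^2\big)\,dt<\infty$.
\end{lemma}

\begin{proof}
Define $\psi$ by $\psi_t=u$ and $c^2A\psi(0)=-a_0u_1-\delta Au_0$, and put $\phi=\delta u+c^2\psi$. Integration of \eqref{W} gives
\[
au_t+A\phi=0,\qquad\delta\psi_t+c^2\psi=\phi .
\]
Let $\Phi=\int_\Omega(\frac16u^2+\frac13au^2)\ge0$, so that $\Phi'=(au_t,u)$. The multipliers $u$ and $\phi_t$ give
\[
\frac d{dt}\Big(\Phi+\frac{c^2}2|\psi|_1^2\Big)+\delta|u|_1^2=0,\qquad\frac d{dt}\Big(c^2\Phi+\frac12|\phi|_1^2\Big)+\delta(au_t,u_t)=0 .
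\]
So $\psi$, $\phi$ and $u$ are bounded in $V$, $\sqrt a$ is bounded in $L^{12}$, and $\sqrt a\,u_t\in L^2(0,\infty;L^2)$. Hence $A\phi\in L^2(0,\infty;L^{12/7})$. As $12/7>n/2$, it follows that $\phi\in L^2(0,\infty;L^\infty)$. The equation for $\psi$ now shows that $\|\psi(t)\|_{L^\infty}\to0$ and that $\psi,u\in L^2(0,\infty;L^\infty)$.

Next, $a\phi_t+\delta A\phi=c^2au$. For $t\ge s$ put $\zeta=\pm\phi-\|\phi(s)\|_{L^\infty}-c^2\int_s^t\|u\|_{L^\infty}$. Then $a\zeta_t-\delta\Delta\zeta\le0$, and testing with $\zeta_+\in V$ gives
\[
\frac d{dt}(a\zeta_+,\zeta_+)+2\delta|\zeta_+|_1^2\le C|u_t|_1|\zeta_+|_1\|\zeta_+\| .
\]
Gronwall's inequality on compact intervals shows that $\zeta_+=0$. Averaging over $s\in(t-1,t)$, we find
\[
\|\phi(t)\|_{L^\infty}\le\int_{t-1}^t\big(\|\phi\|_{L^\infty}+c^2\|u\|_{L^\infty}\big)\to0 .
\]
Thus $\|u(t)\|_{L^\infty}\to0$, and $\frac12\le a\le2$ for large $t$.

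For such $t$, the Gagliardo--Nirenberg inequality and elliptic regularity give $\|\nabla\phi\|_{L^6}^2\le C\|\phi\|_{L^\infty}\|u_t\|_{L^3}$. Also
\[
\tfrac12\|u_t\|_{L^3}^3\le-(A\phi,u_t|u_t|)\le2\|\nabla\phi\|_{L^6}\|u_t\|_{L^3}|u_t|_1 .
\]
Together these give $\|u_t\|_{L^3}^3\le C\|\phi\|_{L^\infty}|u_t|_1^2$. So for large $t$ the right side of
\[
\frac12\frac d{dt}\big((au_t,u_t)+c^2|u|_1^2\big)+\delta|u_t|_1^2=k\int_\Omega u_t^3
\]
is absorbed by the dissipation, and $|u_t|_1\in L^2(0,\infty)$. Then $A\phi=-au_t$, $A\psi$ and $Au$ belong in turn to $L^2(0,\infty;L^2)$.
\end{proof}

\end{document}
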